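\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\pf}{\noindent {\bf Proof.} }
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{On the Erd\H{o}s Matching Conjecture\\ in random Kneser hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keep each edge of the $r$-uniform Kneser hypergraph on $\binom{[n]}{k}$ with probability $p$. Alishahi and Taherkhani conjectured that, for $r\ge 3$ and $n>r(k+1/2)$, an explicit function $p_c$ is the threshold for the independence number to equal $\binom nk-\binom{n-r+1}{k}$. We show that $p_c$ is a sharp threshold when $r$ is fixed and $n\ge (r+\varepsilon)k$, and also when $r$ is arbitrary and $n\ge Crk$, where $C$ is an absolute constant. In both ranges we obtain hitting time results and the limiting probability in the critical window. We also show that the conjecture is false for every $r\ge5$ when $n-rk$ is small.
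\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, and $\binom Vk$ for the family of $k$-subsets of a set $V$. An \emph{$r$-matching} is a set of $r$ pairwise disjoint sets. The \emph{Kneser hypergraph} $H=KG^r_{n,k}$ has vertex set $\binom{[n]}k$, and its edges are the $r$-matchings in $\binom{[n]}k$. For $\cF\subseteq\binom{[n]}k$, let $e(\cF)$ be the number of $r$-matchings in $\cF$. A set of vertices of a hypergraph $G$ is \emph{independent} if it contains no edge, and $\alpha(G)$ is the largest size of such a set.

For $S\subseteq[n]$, let $\cC_S=\{A\in\binom{[n]}k: A\cap S\ne\emptyset\}$. When $|S|=r-1$ we call $\cC_S$ a \emph{cover family}. Cover families are independent in $H$ and have size
\[
Z:=\binom nk-\binom{n-r+1}{k}.
\]
The Erd\H{o}s Matching Conjecture \cite{Er65} states that $\alpha(H)=\max\{Z,\binom{rk-1}k\}$ for $n\ge rk$. The case $r=2$ is the Erd\H{o}s--Ko--Rado theorem. Frankl \cite{Fr13} proved the conjecture for $n\ge(2r-1)k-r+1$. Very recently, Iarovikova et al.\ \cite{IKK} and Ling \cite{Ling} proved it for all but finitely many triples $(n,k,r)$.

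This paper concerns the number of edges of $H$ that are needed for this bound to hold. Give the edges of $H$ independent uniform labels in $[0,1]$, and let $H_p$ be the spanning subhypergraph formed by the edges with label at most $p$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. For $r=2$, Bollob\'as, Narayanan and Raigorodskii \cite{BNR} found the sharp threshold for $\alpha(H_p)=\alpha(H)$ when $k=o(n^{1/3})$. After work of Balogh, Bollob\'as and Narayanan \cite{BBN}, Das and Tran \cite{DT}, and Devlin and Kahn \cite{DK}, the sharp threshold was determined for all $n\ge2k+1$ by Balogh, Krueger and Luo \cite{BKL}. See \cite{BKL,Yang} for hitting time results.

Much less is known for $r\ge3$. Let
\[
M:=\prod_{i=1}^{r-1}\binom{n-ik-r+i}{k-1},\qquad
L:=\ln\left(\binom n{r-1}\binom{n-r+1}k\right),\qquad p_c:=\frac LM.
\]
A cover family together with one further set contains exactly $M$ edges of $H$, and there are $e^L$ ways to choose the family and the set. Alishahi and Taherkhani \cite{AT} considered fixed $r$ and $k\le c_rn^{1/7}$ (or $k=o(n^{1/3})$ if $r=3$). They showed that w.h.p.\ $\alpha(H_p)>Z$ if $p\le(1-\varepsilon)p_c$, and that w.h.p.\ $\alpha(H_p)=Z$ if $p>\zeta_rp_c$ for a large constant $\zeta_r$. They made the following conjecture.

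\begin{conjecture}[Alishahi and Taherkhani]\label{conj}
Let $r\ge3$ and $n>r(k+1/2)$. Then $p_c$ is the threshold for the event $\alpha(H_p)=Z$.
\end{conjecture}

Let $\tau_1$ be the least $p$ such that no family $\cC_S\cup\{B\}$, with $|S|=r-1$ and $B\notin\cC_S$, is independent in $H_p$. Let $\tau_2$ be the least $p$ such that no family $(\cC_S\setminus\{A\})\cup\{B\}$, with $|S|=r-1$, $A\in\cC_S$ and $B\notin\cC_S$, is independent in $H_p$. These are the hypergraph versions of the hitting times in \cite{BKL}. Our main result says that these two local obstructions are the last ones to disappear.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $r=r(n)\ge3$ and $k=k(n)\ge2$. Suppose that $n\ge Crk$, or that $r$ is fixed and $n\ge(r+\varepsilon)k$ for some fixed $\varepsilon>0$. Then
\begin{itemize}
\item[(i)] w.h.p., $\alpha(H_p)=Z$ holds exactly for $p\ge\tau_1$;
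\item[(ii)] w.h.p., the cover families are the only independent sets of size at least $Z$ in $H_p$ exactly for $p\ge\tau_2$;
\item[(iii)] w.h.p., $\tau_1$ and $\tau_2$ are both $(1+o(1))p_c$. Moreover, if $p=(L+c)/M$ for a fixed real $c$, then $\PP(\alpha(H_p)=Z)\to\exp(-e^{-c})$.
\end{itemize}
\end{theorem}

For $r=2$, the function $p_c$ remains the threshold down to $n=2k+2$. The next result shows that hypergraphs behave differently. Part (i), with $n=rk+r$ say, disproves Conjecture~\ref{conj} even up to a constant factor. Part (ii) shows that the second range in Theorem~\ref{main} cannot be made uniform in $r$.

\begin{theorem}\label{counter}
Let $k\to\infty$, $n\ge rk$ and $p=O(p_c)$. Then w.h.p.\ $\alpha(H_p)>Z$, provided that
\begin{itemize}
\item[(i)] $r\ge5$ is fixed and $n-rk=o(k^{1-1/\lfloor 2r/5\rfloor})$; or
\item[(ii)] $r\ge k$ and $n\le1.01rk$.
\end{itemize}
\end{theorem}

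The main ingredient in the proof of Theorem~\ref{main} is a stability result that counts matchings. Its constants depend on neither $r$ nor $k$. For $\cF\subseteq\binom{[n]}k$, let $d(\cF):=\min\{|\cF\setminus\cC_S|:|S|=r-1\}$.

\begin{theorem}\label{count}
For every $\beta>0$ there exist $C_1=C_1(\beta)$ and $c=c(\beta)>0$ such that the following holds for $r\ge3$, $k\ge2$ and $n\ge C_1rk$: If $\cF\subseteq\binom{[n]}k$, $|\cF|=Z$ and $d(\cF)\ge\beta\binom{n-1}{k-1}$, then
\[
e(\cF)\ge c\,d(\cF)M.
\]
\end{theorem}

Das and Tran \cite{DT} obtained a result of this type for $r=2$ from a theorem of Filmus \cite{Fi}, which we also use. The proof in \cite{AT} relies on a count of matchings by Das, Gan and Sudakov \cite{DGS}, which requires $n$ to be exponentially large in $r$ and $n=\Omega(k^7)$.

In Section 2, we locate $\tau_1$ and $\tau_2$ and reduce Theorem~\ref{main} to a short interval of values of $p$. In Section 3, we prove Theorem~\ref{count} and two variants of it. Families close to a cover family are treated in Section 4. The remaining families are treated in Section 5, where we complete the proofs of Theorems~\ref{main} and~\ref{counter}. Section 6 proposes a corrected form of Conjecture~\ref{conj}.

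\section{Reductions}

Throughout the paper, we write
\[
t:=r-1,\qquad N:=\binom nk,\qquad D:=\binom{n-1}{k-1},\qquad D_i:=\binom{n-t-k-i(k-1)}{k-1}.
\]
Thus $M=D_0D_1\cdots D_{t-1}$ and $D\le Z\le tD$. We fix
\[
\eta:=e^{-1300},\qquad \beta_0:=\eta/100,\qquad C:=\max\{100\eta^{-2},C_1(\beta_0)\},
\]
with $C_1$ as in Theorem~\ref{count}. By passing to subsequences, it suffices to prove Theorem~\ref{main} in each of the following cases:
\begin{itemize}
\item[(I)] $r$ and $k$ are fixed;
\item[(II)] $n\ge Crk$ and $r+k\to\infty$;
\item[(III)] $r$ is fixed and $(r+\varepsilon)k\le n\le Crk$.
\end{itemize}
Except in the proofs of Theorems~\ref{counter} and~\ref{count}, we assume that one of these cases holds and that $n$ is large.

\medskip
\noindent\textbf{Observation 1:} In case (I) we have $L=(t+k+o(1))\ln n$, and in cases (II) and (III) we have $L/\ln n\to\infty$. In all cases,
\[
n\le e^{(1/4+o(1))L},\quad t\le 2L,\quad L\le2n,\quad N+1\le e^L,\quad D_0\ge n-t-k\ge n/6,\quad L^2=o(M).
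\]

These follow from $t\le n/2$, $k\le (n-t)/2$, $k-1\le(n-t-k)/2$ and $e^L=N\binom{n-k}t\le3^n$. For the last estimate, note that $M\ge D_0=\Omega(n^3)$ if $k\ge4$, while $M\ge(n/2)^t$ and $L\le(t+3)\ln n$ if $k\le3$.

By a \emph{pair} $(S,B)$ we mean a $t$-set $S$ and a $k$-set $B$ disjoint from $S$. There are $e^L$ pairs. Let $E(S,B)$ be the set of edges of $H$ contained in $\cC_S\cup\{B\}$. Such an edge consists of $B$ and, for each $v\in S$, one set that meets $S$ exactly in $v$.

\medskip
\noindent\textbf{Observation 2:} We have $|E(S,B)|=M$, and for a given $S$ the sets $E(S,B)$ are pairwise disjoint. In a uniformly random edge of $E(S,B)$, the set containing a given $v\in S$ consists of $v$ and a uniformly random $(k-1)$-subset of $[n]\setminus(S\cup B)$. Each edge of $H$ lies in $E(S,B)$ for exactly $rk^t$ pairs. Hence, whenever $n\ge rk$, the number of edges of $H$ is
\begin{equation}\label{total}
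T=\frac{e^LM}{rk^t}=\frac{NM}{rk^t}\binom{n-k}{t}.
\end{equation}

For $\cB\subseteq\binom{[n]\setminus S}k$, put $E(S,\cB)=\bigcup_{B\in\cB}E(S,B)$. Let $h_p(S,\cB)$ be the least size of a family $\cA\subseteq\cC_S$ such that every edge of $H_p$ in $E(S,\cB)$ contains a member of $\cA$. We write $h_p(S,B)$ when $\cB=\{B\}$. Then, for $j\in\{1,2\}$, we have $p\ge\tau_j$ if and only if $h_p(S,B)\ge j$ for all pairs $(S,B)$. Let
\[
p_0:=\frac{L-\sqrt L}{M},\qquad p_1:=\frac{L+\sqrt L}{M}.
\]

\begin{lemma}\label{window}
For every fixed real $c$, we have $\PP(\tau_1\le(L+c)/M)\to\exp(-e^{-c})$. Moreover, w.h.p.\ $p_0\le\tau_1\le\tau_2\le p_1$.
\end{lemma}

\pf Let $p=(L+c)/M$, and let $X$ count the pairs for which $E(S,B)$ contains no edge of $H_p$. As $L^2=o(M)$, each pair is counted with probability $P=(1-p)^M=(1+o(1))e^{-L-c}$. So $\E X\to e^{-c}$. The indicators in $X$ are decreasing functions of $H_p$. By the Chen--Stein bound for positively related indicators \cite[Chapter 2]{BHJ}, the total variation distance between $X$ and a Poisson variable with the same mean is at most $e^LP^2+\Sigma$, where $\Sigma$ is the sum of the covariances of distinct indicators. We show that $\Sigma=o(1)$.

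Put $\psi=(k-1)/(n-t-k)$ and $\varphi=\max_{1\le j\le t}(j\psi)^j$. Let $(S',B')\ne(S,B)$, and choose a uniformly random edge of $E(S,B)$. If $B'\ne B$, then this edge contains $B'$ with probability at most $1/D_0\le\psi$. If $B'=B$ and $|S'\setminus S|=j$, then the edge lies in $E(S',B)$ only if $S'\setminus S$ is covered by its $j$ members that meet $S\setminus S'$. This has probability at most $(j\psi)^j$. Thus $s:=|E(S,B)\cap E(S',B')|\le\varphi M$. By convexity, the corresponding covariance is
\[
P^2\left((1-p)^{-s}-1\right)\le\frac{s}{\varphi M}P^{2-\varphi}.
\]
For a given $(S,B)$, the numbers $s$ sum to at most $rk^tM$. Since $\varphi\ge1/n$, we obtain
\[
\Sigma=O\left(rnk^te^{-(1-\varphi)L}\right).
\]
In case (III), $\varphi\le t\psi\le t/(t+\varepsilon)+o(1)$ and $L/\ln n\to\infty$, so $\Sigma=o(1)$. In cases (I) and (II), $t\psi\le1/50$, so $\varphi=\psi$ and
\[
e^{(1-\varphi)L}\ge (n/t)^{t}\,n^{-1/50}\binom{n-t}2^{0.99}\ge(100k)^tn^{1.9}.
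\]
Again $\Sigma=o(1)$. This proves the first assertion, and letting $c\to-\infty$ shows that w.h.p.\ $\tau_1\ge p_0$.

Exactly $tD_0$ members of $\cC_S$ occur in edges of $E(S,B)$, each in $M/D_0$ of them. Hence, by Observation 1,
\[
\PP(h_{p_1}(S,B)\le1)\le(1+tMp_1)(1-p_1)^{M-M/D_0}=O\left(L^2e^{-L-\sqrt L}\right).
\]
A union bound over the pairs shows that w.h.p.\ $\tau_2\le p_1$. \qed

So we only have to consider $p\in[p_0,p_1]$. We will distinguish whether or not an independent family $\cF$ of size $Z$ satisfies $d(\cF)<\beta D$, for a small constant $\beta$. If it does, we use the fact that different sets outside a cover family exclude essentially different sets inside it. If it does not, then $e(\cF)$ is large enough for a union bound.

\section{Stability results on the number of matchings}

We first recall the standard decomposition of functions on $\binom Vk$, where $|V|=n'\ge2k$ (see \cite{FM}). All norms are taken with respect to the uniform probability measure. Every function $f$ is an orthogonal sum $f_0+\cdots+f_k$, where $f_j$ is a linear combination of functions
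\[
\chi(A)=\prod_{i=1}^j\left(1_{a_i\in A}-1_{a_i'\in A}\right),\qquad a_1,a_1',\ldots,a_j,a_j'\in V\text{ distinct}.
\]
Put $W_j=\|f_j\|_2^2$ and $\lambda=k/(n'-k)$. If $f$ is the indicator of a family of density $\mu$, then $\sum_jW_j=\mu$.

Let $(A,A')$ be uniformly random subject to $|A\cap A'|=b$. By symmetry, $\E[\chi(A')\mid A]=\rho_j(b)\chi(A)$, where $\rho_j(b)$ is the value of this conditional expectation when $A$ contains every $a_i$ and no $a_i'$. Therefore
\begin{equation}\label{cov}
\kappa(b):=\operatorname{Cov}(f(A),f(A'))=\sum_{j\ge1}\rho_j(b)W_j.
\end{equation}
Moreover,
\begin{equation}\label{eig}
\rho_1(b)=\frac bk-\frac{k-b}{n'-k},\qquad
|\rho_j(b)|\le\frac{b(b-1)}{k(k-1)}+\frac{2b\lambda}{k}+\lambda^2\quad(j\ge2),
\end{equation}
because for $j\ge 2$ we have $\chi(A')=0$ unless $A'$ meets both $\{a_1,a_1'\}$ and $\{a_2,a_2'\}$.

We need the Friedgut--Kalai--Naor theorem for slices, and a classical bound on the number of cliques (see \cite[Problem 10.40]{Lo}).

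\begin{theorem}[Filmus \cite{Fi}]\label{FKN}
There is an absolute constant $C_0\ge1$ with the following property. Let $2\le k\le n'/2$, and suppose the indicator of $\cF\subseteq\binom Vk$ satisfies $\sum_{j\ge2}W_j\le\zeta$. Then there is $S'\subseteq V$ with $|S'|\le\max\{1,C_0\sqrt\zeta\,n'/k\}$ such that $\cF$ or its complement differs from $\{A\in\binom Vk:A\cap S'\neq\emptyset\}$ in at most $C_0\zeta\binom{n'}k$ sets.
\end{theorem}

\begin{theorem}[Moon and Moser]\label{MM}
Let $u\ge1$ be an integer and $\theta\le1/u$. Suppose a graph on $m$ vertices has at most $\theta m^2$ ordered pairs of equal or non-adjacent vertices. Then it has at least $m^{u+1}\prod_{i=1}^u(1-i\theta)$ ordered $(u+1)$-tuples of pairwise adjacent vertices.
\end{theorem}

When $k^2$ is much larger than $n$, almost all pairs of $k$-sets intersect, and Theorem~\ref{MM} says nothing about the disjointness graph of $\cF$. We therefore group the ground set at random into blocks, so that each $k$-set under consideration is a union of boundedly many blocks. Random groupings were also used to lower the uniformity by Wen and Lv \cite{WL}.

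\medskip
\noindent\textbf{Proof of Theorem~\ref{count}.}
In this proof, $o(1)$ denotes a quantity that tends to $0$ as $C_1\to\infty$ with $\beta$ fixed, uniformly in $n,r,k$ and $\cF$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\beta$. Write $d(\cF)=xD$, so that $\beta\le x\le t$. Let $S$ be a $t$-set attaining $d(\cF)$. As $|\cF|=Z$, we have $|\cC_S\setminus\cF|=xD$.

\medskip
\emph{Step 1: Setting aside nearly full stars.} For $R\subseteq S$ and $v\in R$, let
\[
\Xi=|\cC_R\setminus\cF|/D,\qquad \xi_v=|\{A\in\cC_R\setminus\cF:A\cap R=\{v\}\}|/D.
\]
Deleting $v$ from $R$ decreases $\Xi$ by $\xi_v$. Starting from $R=S$, delete $\min\{t,\lceil6000x\rceil\}$ arbitrary elements. Then, as long as some $v\in R$ has $\xi_v>1/6000$, delete such a $v$. The second phase has at most $6000x$ steps. For the final set $R$, the number $u:=t-|R|$ satisfies $x\le u\le12000x+1=O(x)$, and
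\begin{equation}\label{peel}
\sum_{v\in R}\xi_v\le\Xi\le x,\qquad 6000\,\Xi\le u,\qquad \xi_v\le1/6000\quad(v\in R).
\end{equation}
For the middle inequality, note that either $u\ge6000x$, or $R=\emptyset$ and $\Xi=0$.

Let $V=[n]\setminus R$, $n'=|V|$, $q=\lfloor n'/k\rfloor$ and $\cF'=\cF\cap\binom Vk$. Let $\mu$ be the density of $\cF'$ in $\binom Vk$, and let $W_j$ and $\kappa$ refer to its indicator. Put
\[
y=q\mu,\qquad w=q\sum_{j\ge2}W_j.
\]
We have $q\ge C_1r/2$, $\lambda=(1+o(1))/q$ and $\binom{n'}k=(1+o(1))qD$. Also $|\cF'|=|\cC_S\setminus\cC_R|+\Xi D$ and $|\cC_S\setminus\cC_R|=(1-o(1))uD$. Hence
\[
y=u+\Xi+o(x),\qquad \mu=O(1/C_1).
\]

We claim that
\begin{equation}\label{far}
x\le\Xi+2C_0w.
\end{equation}
Apply Theorem~\ref{FKN} to $\cF'$ with $\zeta=w/q\le\mu$. The resulting set $S'$ meets only an $o(1)$ fraction of the members of $\binom Vk$, so the conclusion holds for $\cF'$ and not for its complement. Thus $|\cF\triangle\cC_{R\cup S'}|\le s$, where $s=(\Xi+2C_0w)D$. In particular, $|\cC_{R\cup S'}|$ differs from $Z$ by at most $s$. Choose a $t$-set $S''$ that contains or is contained in $R\cup S'$. Then $|\cC_{S''}\triangle\cC_{R\cup S'}|\le s$, so $d(\cF)\le|\cF\triangle\cC_{S''}|/2\le s$. This proves (\ref{far}).

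\medskip
\emph{Step 2: Random blocks.} Let $\ell=\min\{k-1,\lfloor C_1^{1/4}\rfloor\}$. Write $k=b_0+b_1+\cdots+b_\ell$, where $b_0=1$ and $b_1,\ldots,b_\ell$ are positive integers that are as equal as possible. Either all $b_i$ equal $1$, or $\ell=\lfloor C_1^{1/4}\rfloor$ and $b_i-1\le(k-1)/\ell$ for all $i$. Hence
\begin{equation}\label{blocks}
\sum_{i=0}^\ell\frac{b_i(b_i-1)}{k(k-1)}=o(1),\qquad \frac{(\ell+1)^2r}{q}=o(1).
\end{equation}
Choose uniformly at random pairwise disjoint sets $P_{i,j}\subseteq V$ with $|P_{i,j}|=b_i$, for $0\le i\le\ell$ and $j\in[q]$. For $z=(z_0,\ldots,z_\ell)\in[q]^{\ell+1}$, let $A(z)=\bigcup_iP_{i,z_i}$. Define $G=\{z:A(z)\in\cF'\}$ and
\[
Y=q^{-\ell}|G|,\qquad Q=q^{-2\ell}\,|\{(z,z')\in G^2:z_i=z_i'\text{ for some }i\}|.
\]
Then $\E Y=y$. If $z$ and $z'$ agree exactly in the coordinates in $I$, then $(A(z),A(z'))$ is uniformly distributed subject to $|A(z)\cap A(z')|=\sum_{i\in I}b_i$.

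Two independent uniform points of $[q]^{\ell+1}$ agree nowhere with probability $\pi=(1-1/q)^{\ell+1}=1-o(1)$. They agree in a given coordinate and no other with probability at most $1/q$, and in two or more coordinates with probability at most $(\ell+1)^2/q^2$. By (\ref{cov}) and (\ref{eig}),
\[
q^2\pi\kappa(0)=-qW_1+o(y),\qquad
\kappa(b)\le\frac bkW_1+\left(\frac{b(b-1)}{k(k-1)}+3\lambda\right)\mu.
\]
Also $\kappa(b)\le\mu$ for every $b$. Together with (\ref{blocks}), this gives
\[
\Var Y\le-qW_1+q\sum_{i=0}^\ell\frac{b_i}kW_1+(\ell+1)^2\mu+o(y)=o(y).
\]
Next, $\E(Y^2-Q)=q^2\pi(\mu^2+\kappa(0))=\pi y^2-qW_1+o(y)$, and $(1-\pi)y=o(1)$. Therefore
\begin{equation}\label{EQ}
\E Q=qW_1+o(y)\le y-w+o(x).
\end{equation}

We also need a bound on $Q$ that holds for every choice of the blocks. Let $G_i(j)$ be the density of $G$ in $\{z:z_i=j\}$. For a uniform $z$, the variables $G_i(z_i)-Y/q$ are mutually orthogonal projections of the indicator of $G$. So their variances sum to at most $Y/q$, and
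\begin{equation}\label{Qdet}
Q\le\sum_{i,j}G_i(j)^2\le Y+(\ell+1)Y^2/q.
\end{equation}

For $v\in R$ and $z=(z_1,\ldots,z_\ell)\in[q]^\ell$, let $A_v(z)=\{v\}\cup\bigcup_{i\ge1}P_{i,z_i}$. Let $X_v$ be the fraction of $z\in[q]^\ell$ with $A_v(z)\notin\cF$, and let $X=\sum_{v\in R}X_v$. Then $\E X_v=(1+o(1))\xi_v$, so $\E X\le\Xi+o(x)$. Two uniform points of $[q]^\ell$ agree somewhere with probability at most $\ell/q$. Applying (\ref{cov}) and (\ref{eig}) to $(k-1)$-sets with $b=0$, we get $\Var X_v\le\ell/q+\lambda$. By (\ref{peel}), (\ref{blocks}) and Chebyshev's inequality, there is an event $\cE$ of probability $1-o(1)$ on which
\[
Y=u+\Xi+o(x)\le3u\qquad\text{and}\qquad X_v\le1/4\quad\text{for all }v\in R.
\]

Let
\[
\Delta=\max\{Y-Q,0\},\qquad \Gamma=\Delta/100+4\Xi-2X.
\]
Since $\Delta\le Y$ and $\E Y^2=O(x^2)$, (\ref{EQ}) gives $\E(\Delta1_\cE)\ge w-o(x)$. Hence, by (\ref{far}),
\[
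\E(\Gamma1_\cE)\ge w/100+2\Xi-o(x)\ge2c_0x,\qquad\text{where }c_0=1/(500C_0).
\]
On $\cE$ we have $\Gamma\le 3u/100+4x=O(x)$. So, with probability $\Omega(1)$, the event $\cE$ holds and $\Gamma\ge c_0x$. We call such a choice of blocks \emph{good}.

\medskip
\emph{Step 3: Counting matchings.} Fix a good choice of blocks. Put $g=\Xi+\Delta/6$, so that $g\ge\Gamma/4=\Omega(x)$. Let $g_j=g$ for $0\le j\le u/2$, and $g_j=\Xi$ for $u/2<j\le u$. Then $j+g_j=\Omega(x)$ for all $j$. By (\ref{Qdet}), $Q/Y\le1-\Delta/(3u)+o(1)$. Hence, for $0\le j\le u$,
\begin{equation}\label{factor}
Y-(u-j)\frac QY\ge j+\Xi+\frac{(u-j)\Delta}{3u}-o(x)\ge(1-o(1))(j+g_j)>0.
\end{equation}

Let $\Pi=\prod_{j=1}^u(1+g_j/j)$. For real $\gamma\ge1$ and every positive integer $m$,
\[
\sum_{j=1}^m\ln\left(1+\frac\gamma j\right)\ge\sum_{j=1}^m\frac{\gamma}{j+\gamma}\ge\gamma\ln\left(1+\frac m{2\gamma}\right).
\]
If $\Delta\ge6$, take $\gamma=\Delta/6\le u/2$ and $m=\lfloor u/2\rfloor\ge\gamma/2$ to get $\ln\Pi\ge\Delta/50$. If $\Xi\ge1$, take $\gamma=\Xi$ and $m=u\ge6000\,\Xi$ to get $\ln\Pi\ge8\Xi$. So in every case $\ln\Pi\ge\Delta/50-1$ and $\ln\Pi\ge8\Xi-8$. Averaging these two bounds gives
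\begin{equation}\label{gain}
\Pi\, e^{-2X}\ge e^{\Gamma-5}\ge e^{c_0x-5}.
\end{equation}

We now generate a random $r$-matching. First choose $z^0,\ldots,z^u\in[q]^{\ell+1}$ uniformly, subject to any two of them differing in every coordinate. Then, for each $v\in R$ in turn, choose $z(v)\in[q]^\ell$ uniformly, subject to differing from all earlier points in each of the coordinates $1,\ldots,\ell$. The sets $A(z^j)$ and $A_v(z(v))$ form an $r$-matching.

Apply Theorem~\ref{MM}, with $\theta=Q/Y^2$, to the graph on $G$ in which two points are adjacent if they differ in every coordinate. By (\ref{factor}) we have $\theta<1/u$, and the probability that $z^0,\ldots,z^u\in G$ is at least
\[
q^{-u-1}\prod_{i=0}^u\left(Y-\frac{iQ}Y\right)\ge\left(\frac{1-o(1)}q\right)^{u+1}g\,u!\,\Pi.
\]
When $z(v)$ is chosen, the fraction of $[q]^\ell$ that is available is at least $(1-r/q)^\ell=1-o(1)$. So, given all earlier choices, $A_v(z(v))\in\cF$ with probability at least $1-1.1X_v\ge e^{-2X_v}$. By (\ref{gain}), the matching lies in $\cF$ with probability at least
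\begin{equation}\label{prob}
\left(\frac{1-o(1)}q\right)^{u+1}g\,u!\,e^{c_0x-5}.
\end{equation}

Finally, let the blocks be random again. By symmetry, our matching is uniformly distributed over all $r$-matchings that consist of $u+1$ subsets of $V$ and, for each $v\in R$, one set meeting $R$ exactly in $v$. As $n'=n-t+u$, the number of these is
\begin{equation}\label{number}
\frac1{(u+1)!}\prod_{j=0}^u\binom{n'-jk}k\prod_{i=u}^{t-1}D_i\ \ge\ \frac{((1-o(1))q)^{u+1}}{(u+1)!}\,DM.
\end{equation}
Here we used $\binom{n'}k=(1+o(1))qD$ and, for $1\le j\le u$,
\[
\binom{n'-jk}k=\frac{n'-jk}k\binom{n'-jk-1}{k-1}\ge(1-o(1))qD_{j-1}.
\]
The blocks are good with probability $\Omega(1)$. Multiplying (\ref{prob}) and (\ref{number}), and using $u+1=O(x)$ and $g=\Omega(x)$, we obtain
\[
e(\cF)\ge\Omega(1)\cdot\frac g{u+1}\,e^{c_0x-o(x)}DM=\Omega(xDM).
\]
This completes the proof. \qed

In case (I), the union bound will require an explicit constant in place of $c$.

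\begin{lemma}\label{fixed}
Suppose (I) holds and let $\beta>0$ be fixed. If $|\cF|=Z$ and $d(\cF)\ge\beta D$, then $e(\cF)\ge(1/r-o(1))\,d(\cF)M$.
\end{lemma}

\pf Write $d(\cF)=xD$, and note that $Z=(t+o(1))D$. Let $\theta_1D\ge\cdots\ge\theta_nD$ be the degrees in $\cF$ of the elements of $[n]$. Then $\theta_i\le1$ and $\sum_i\theta_i\le kt$. Let $s=\lfloor n^{1/3}\rfloor$. Since $\theta_s\le kt/s$, we have $\sum_{i>s}\theta_i^2=o(1)$. Any two elements lie in at most $kD/n$ common $k$-sets. So inclusion--exclusion gives
\[
\sum_{i\le s}\theta_i\le t+o(1)\qquad\text{and}\qquad x':=\sum_{i\le t}(1-\theta_i)\ge x-o(1).
\]
Hence $\sum_{t<i\le s}\theta_i^2\le\theta_tx'+o(1)$. Also $\sum_{i\le t}\theta_i^2=t-x'-\sum_{i\le t}\theta_i(1-\theta_i)\le t-x'-\theta_tx'$. It follows that the number of ordered intersecting pairs in $\cF$ is at most $D^2\sum_i\theta_i^2\le(t-x+o(1))D^2$. Applying Theorem~\ref{MM} with $u=t$ to the disjointness graph of $\cF$, we get
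\[
r!\,e(\cF)\ge(1-o(1))D^r\,t\prod_{i=1}^t\left(t-i+\frac{ix}t\right)\ge(1-o(1))\,t!\,xD^r.
\]
The lemma follows, as $M\le D^t$. \qed

For case (III), we combine a removal lemma with a recent stability theorem. The second result is the special case of \cite[Theorem 1.3]{Ling} in which all the families coincide. Neither result is used in cases (I) and (II).

\begin{theorem}[Lifshitz \cite{Li}]\label{removal}
For all $r$ and $\gamma>0$ there exist $k_0$ and $\delta>0$ such that the following holds for $k_0\le k\le(1/r-\gamma)n$: If $\cF\subseteq\binom{[n]}k$ and $e(\cF)\le\delta T$, then one can delete at most $\gamma N$ sets from $\cF$ to obtain a family with no $r$-matching.
\end{theorem}

\begin{theorem}[Ling \cite{Ling}]\label{stab}
There is an absolute constant $K$ with the following property. Let $r\ge3$, $k\ge2$, $r+k\ge K$, $n\ge rk$ and $Z^*=\max\{Z,\binom{rk-1}k\}$. If $\cF\subseteq\binom{[n]}k$ has no $r$-matching, then
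\[
\min\{Z^*,|\cF\triangle\mathcal T|\}\le K(Z^*-|\cF|)
\]
for some $\mathcal T$ that is either a cover family or the family of all $k$-subsets of an $(rk-1)$-set.
\end{theorem}

\begin{lemma}\label{linear}
Suppose (III) holds and let $\beta>0$ be fixed. There is $c>0$ such that, for large $n$, every $\cF$ with $|\cF|=Z$ and $d(\cF)\ge\beta D$ satisfies $e(\cF)\ge c\,d(\cF)M$.
\end{lemma}

\pf Suppose not. Since $d(\cF)\le tD$, there is a sequence of such families with $e(\cF)=o(DM)$. By (\ref{total}) and $n-k\ge tk$, we have $T\ge NM/r$, so $e(\cF)=o(T)$. Theorem~\ref{removal} gives $\cF^*\subseteq\cF$ with no $r$-matching and $|\cF^*|=Z-o(N)$. In case (III) we have $Z\ge D=\Omega(N)$ and $\binom{rk-1}k=o(N)$. So by Theorem~\ref{stab}, $\cF^*$ differs from a cover family in $o(N)$ sets. Thus $d(\cF)=o(D)$, a contradiction. \qed

\section{Extremal case}

In this section we consider families obtained from a cover family by exchanging few sets. We first show that the deleted sets destroy only a small fraction of the edges created by the added sets.

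We use the following standard consequence of the logarithmic Sobolev inequality of Lee and Yau \cite{LY} (see also \cite{FM}): For all $\gamma>0$ and $J$ there is $K'$ such that, if $\gamma n'\le k\le n'/2$, then every function $f=f_0+\cdots+f_J$ on $\binom Vk$ satisfies $\|f\|_4\le K'\|f\|_2$. By H\"older's inequality, the indicator of a family of density $\mu$ then satisfies
\begin{equation}\label{hyper}
\sum_{j\le J}W_j\le (K')^2\mu^{3/2}.
\end{equation}

\begin{lemma}\label{expand}
There is a constant $\beta>0$, equal to $\beta_0$ in cases (I) and (II), with the following property. Let $|S|=t$, let $\cB\subseteq\binom{[n]\setminus S}k$ have size $m$ with $1\le m\le2\beta D$, and let $\cA\subseteq\cC_S$ have size at most $2m$. Then at most $\eta mM$ edges of $E(S,\cB)$ contain a member of $\cA$.
\end{lemma}

\pf Let $V=[n]\setminus S$, $n'=n-t$ and $\lambda=k/(n'-k)$. Let $\mu$ be the density of $\cB$ in $\binom Vk$, and let $W_j$ refer to its indicator. Let $(B,A)$ be a uniformly random pair of disjoint subsets of $V$ of sizes $k$ and $k-1$, and put $g(A)=\PP(B\in\cB\mid A)$. Write $(a)_j$ for the falling factorial. For a function $\chi$ with $j$ factors as in Section 3,
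\[
\E[\chi(B)\mid A]=\frac{(-1)^j(k)_j}{(n'-k+1)_j}\chi(A),\qquad
\E[\chi(A)\mid B]=\frac{(-1)^j(k-1)_j}{(n'-k)_j}\chi(B).
\]
These two conditional expectation operators are adjoint, and both coefficients have absolute value at most $\lambda^j$. Hence $\Var g\le\sum_{j\ge1}\lambda^{2j}W_j$.

For $v\in S$, let $a_v=\PP(A\cup\{v\}\in\cA)$. We have $\binom{n'}k\ge\binom{n'}{k-1}\ge(1-1/r)^tD\ge D/3$. So
\[
\mu\le6\beta,\qquad \sum_{v\in S}a_v\le\frac{2m}{\binom{n'}{k-1}}\le\min\{12\beta,\,2\mu n/k\}.
\]
By Observation 2 and the Cauchy--Schwarz inequality, the fraction of edges of $E(S,\cB)$ that contain a member of $\cA$ is at most
\[
\sum_{v\in S}\frac{\E[g(A)1_{A\cup\{v\}\in\cA}]}\mu
\le\sum_{v\in S}\left(a_v+\frac{\sqrt{a_v\Var g}}\mu\right)
\le12\beta+\left(\frac{2tn}k\sum_{j\ge1}\frac{\lambda^{2j}W_j}\mu\right)^{1/2}.
\]
In cases (I) and (II) we have $\lambda\le2k/n$, so for $\beta=\beta_0$ this is at most $12\beta_0+\sqrt{8/C}\le\eta$. In case (III) we have $\lambda\le1/2$ and $tn/k\le Cr^2$. By (\ref{hyper}), the last sum is then at most $(K')^2\sqrt{6\beta}+4^{-J}$. It suffices to choose $J$ large and then $\beta$ small. \qed

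From now on, $\beta$ is the constant from Lemma~\ref{expand}.

\begin{lemma}\label{close}
W.h.p., for every $p\in[p_0,p_1]$, every $t$-set $S$ and every $\cB\subseteq\binom{[n]\setminus S}k$ with $|\cB|\le2\beta D$,
\[
h_p(S,\cB)\ge\sum_{B\in\cB}\min\{h_p(S,B),2\}.
\]
\end{lemma}

\pf For a pair $(S,B)$, let $U(S,B)$ be the set of members of $\cC_S$ that occur in edges of $H_{p_1}$ in $E(S,B)$. For a given $S$, call $B$ \emph{light} if $E(S,B)$ contains fewer than $L/100$ edges of $H_{p_0}$. Call distinct sets $B,B'$ \emph{linked} if $U(S,B)\cap U(S,B')\ne\emptyset$. We claim that w.h.p.\ the following hold for every $S$:
\begin{itemize}
\item[(1)] no two light sets are linked, and no set is linked to two light sets;
\item[(2)] for all $\cB$, $m$ and $\cA$ as in Lemma~\ref{expand}, fewer than $mL/200$ edges of $H_{p_0}$ in $E(S,\cB)$ contain a member of $\cA$.
\end{itemize}

By Chernoff's bound, $B$ is light with probability at most $e^{-p_0M}(100e)^{L/100}\le e^{-0.9L}$. Also, $E(S,B)$ contains more than $10L$ edges of $H_{p_1}$ with probability at most $(e/5)^{10L}\le e^{-6L}$. Fix $(S,B)$ and condition on the labels in $E(S,B)$, assuming that $|U(S,B)|\le10tL$. By Observation 2, each member of $\cC_S$ lies in at most $M\binom{n-t}k/\binom{n-t}{k-1}\le nM$ edges of $\bigcup_{B'}E(S,B')$. So the expected number of sets linked to $B$ is at most $10tL\cdot nMp_1$.

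For $B'\ne B$, being light is a decreasing event and being linked to $B$ is an increasing event. By Harris's inequality and Observation 1,
\[
\sum_{B'\ne B}\PP(B'\text{ is light and linked to }B)\le e^{-0.9L}\cdot10tL\cdot nMp_1\le e^{-0.6L}.
\]
The events in this sum are independent, because the sets $E(S,B')$ are disjoint. Hence the probability that $B$ is light and linked to a light set, or is linked to two light sets, is at most $e^{-6L}+e^{-1.5L}+e^{-1.2L}$. A union bound over the $e^L$ pairs proves (1).

For given $S$, $\cB$ and $\cA$, the number of edges counted in (2) is binomial, with mean at most $\eta mL$ by Lemma~\ref{expand}. So it is at least $mL/200$ with probability at most $(200e\eta)^{mL/200}\le e^{-6mL}$. For each $m$, there are at most
\[
\binom nt\binom{n-t}k^m(N+1)^{2m}\le e^{3mL}
\]
choices of $S$, $\cB$ and $\cA$. Summing over $m\ge1$ proves (2).

Now assume (1) and (2), and let $p$, $S$ and $\cB$ be as in the lemma. Let $\cB_1$ consist of the members of $\cB$ that are linked to another member of $\cB$. By (1), each light member of $\cB_1$ is linked to a member of $\cB_1$ that is not light, and different light members give different such sets. So at least half of the members of $\cB_1$ are not light, and $E(S,\cB_1)$ contains at least $|\cB_1|L/200$ edges of $H_{p_0}$. By (2), $h_p(S,\cB_1)\ge2|\cB_1|$.

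The sets $U(S,B)$ for $B\in\cB\setminus\cB_1$ are pairwise disjoint, and they are disjoint from $\bigcup_{B\in\cB_1}U(S,B)$. Since $p\le p_1$, it follows that
\[
h_p(S,\cB)=h_p(S,\cB_1)+\sum_{B\in\cB\setminus\cB_1}h_p(S,B),
\]
which gives the lemma. \qed

\section{Non-extremal case}

We now use the results of Section 3 to exclude families that are far from all cover families.

\begin{lemma}\label{notclose}
W.h.p., every independent set $\cF$ of $H_{p_0}$ with $|\cF|=Z$ satisfies $d(\cF)<\beta D$.
\end{lemma}

\pf Let $m\ge\beta D$, and note that $\beta D\to\infty$. The number of families $\cF$ with $|\cF|=Z$ and $d(\cF)=m$ is at most
\begin{equation}\label{families}
\binom nt\binom Zm\binom Nm\le e^L\left(\frac{e^2tn}{\beta^2}\right)^m.
\end{equation}
Each of them is independent in $H_{p_0}$ with probability at most $\exp(-p_0e(\cF))$.

In case (I), the bound (\ref{families}) is $\exp((1+o(1))m\ln n)$. Since $t+k\ge r+1$, Lemma~\ref{fixed} and Observation 1 give
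\[
p_0e(\cF)\ge(1/r-o(1))mL\ge(1+1/r-o(1))\,m\ln n.
\]
In cases (II) and (III), the bound (\ref{families}) is $\exp(o(mL))$, while $p_0e(\cF)=\Omega(mL)$ by Theorem~\ref{count} and Lemma~\ref{linear}, respectively. So in each case the expected number of these families that are independent is at most $e^{-m}$. Summing over $m\ge\beta D$ completes the proof. \qed

\noindent\textbf{Proof of Theorem~\ref{main}.}
If $p<\tau_1$, then $\alpha(H_p)>Z$ by definition. If $p<\tau_2$, then some family $(\cC_S\setminus\{A\})\cup\{B\}$ is independent in $H_p$. It has size $Z$. It is not a cover family, since $|\cC_S\setminus\cC_{S'}|\ge\binom{n-t-1}{k-1}>1$ for distinct $t$-sets $S,S'$.

For the converse, assume that $p_0\le\tau_1\le\tau_2\le p_1$ and that the conclusions of Lemmas~\ref{close} and~\ref{notclose} hold. By Lemma~\ref{window}, all this happens w.h.p. Let $j\in\{1,2\}$ and $p=\tau_j$. Let $\cF$ be independent in $H_p$, with $|\cF|\in\{Z,Z+1\}$. Applying Lemma~\ref{notclose} to a subfamily of size $Z$, we find a $t$-set $S$ such that $\cB:=\cF\setminus\cC_S$ has size at most $\beta D+1\le2\beta D$. Let $\cA:=\cC_S\setminus\cF$. Since $\cF$ is independent, every edge of $H_p$ in $E(S,\cB)$ contains a member of $\cA$. By Lemma~\ref{close} and the definition of $\tau_j$,
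\[
|\cA|\ge h_p(S,\cB)\ge j|\cB|.
\]
As $|\cF|=Z-|\cA|+|\cB|$, this forces $|\cF|=Z$. If $j=2$, it also forces $\cB=\emptyset$, that is, $\cF=\cC_S$. Both conclusions remain true when $p$ increases. This proves (i) and (ii), and (iii) follows from (i) and Lemma~\ref{window}. \qed

When $n$ is close to $rk$, almost every $r$-matching covers any given element. Thus the sets that avoid a few elements span very few edges of $H$, and the conclusion of Lemma~\ref{notclose} fails.

\medskip
\noindent\textbf{Proof of Theorem~\ref{counter}.}
Let $i=\lfloor2r/5\rfloor$ and $\cF=\binom{[n]\setminus[i]}k$. For $0\le j\le r$ we have $k/(n-j)\le(1+o(1))/r$, as $k\to\infty$. The sequence $(1-1/r)^r$ is increasing and $(1-1/r)^{r-1}>1/e$. Hence
\[
\frac{|\cF|}N=\prod_{j=0}^{i-1}\left(1-\frac k{n-j}\right)\ge\left(\frac45\right)^2-o(1),\qquad
\frac ZN=1-\prod_{j=0}^{t-1}\left(1-\frac k{n-j}\right)\le1-\frac1e+o(1).
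\]
So $|\cF|\ge Z+N/200$ for large $k$.

In both cases $n\le1.1rk$, so (\ref{total}) gives $T\le NM(en/(tk))^t\le e3^rNM$. A uniformly random $r$-matching avoids $[i]$ with probability at most $(1-rk/n)^i$. Also $pM=O(L)=O(n)$. Therefore the expected number of edges of $H_p$ in $\cF$ is
\[
O\left(Nn3^r(1-rk/n)^i\right).
\]
In case (i) this is $o(N)$, because $(n-rk)^i=o(n^{i-1})$. In case (ii) it is $O(Nr^23^r101^{-2r/5})=o(N)$. By Markov's inequality, w.h.p.\ $\cF$ contains fewer than $N/200$ edges of $H_p$. Deleting one set from each of them leaves an independent set of size greater than $Z$. \qed

\section{Conclusion}

We have shown that Conjecture~\ref{conj} holds in a strong form for $n\ge(r+\varepsilon)k$, and that it fails near $n=rk$ for every $r\ge5$. For fixed $r$, it remains to find the point at which the behaviour changes. Let $i(r)$ be the largest integer $i$ with $(1-1/r)^i\ge1-(1-1/r)^{r-1}$. Up to rounding, this is the largest number of elements that a family of size $Z$ can avoid when $n=(r+o(1))k$. We have no proof that such families are the only further obstruction, and we leave this as a conjecture.

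\begin{conjecture}
Let $r\ge3$ be fixed, and suppose that $(n-rk)/k^{1-1/i(r)}\to\infty$. Then the conclusions of Theorem~\ref{main} hold.
\end{conjecture}

\end{document}
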